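\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Charge Stiffness and Compressibility of the
Two-Dimensional Anderson-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the ground state of the two-dimensional
Anderson-Hubbard model that hold at every filling and every repulsion
$U\ge0$. For an arbitrary potential, the charge stiffness is bounded by
the conductance of a classical resistor network whose nodes are the sites
close to a charge degeneracy. For hopping $t$ and gaussian disorder of
width $W\ge2t$, the mean stiffness of a large system is at most
$Ct\exp[-c(W/t)/\sqrt{\ln(W/t)}]$, uniformly in $U$ and in the chemical
potential. It thus vanishes to all orders in $t/W$. At half filling the
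bound becomes doubly exponential in $U^2/W^2$. No gap is assumed. Indeed
we show that the gaussian model has no incompressible phase, so that the
opening of a Mott gap seen in real space renormalization is a crossover.
We do not prove that the stiffness is exactly zero in two dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Electrons on a lattice can stop conducting because a random potential
traps them, or because their repulsion blocks their motion. Each mechanism
is fairly well understood on its own. When both act at a positive density
of electrons, very little has been proved. The standard setting for this
problem is the Anderson-Hubbard Hamiltonian
\begin{equation}\label{H}
H=\sum_{\langle xy\rangle,\sigma}
(t_{xy}c^\dagger_{x\sigma}c_{y\sigma}+{\rm H.c.})
+\sum_x(W_x-\mu)n_x+U\sum_x n_{x\uparrow}n_{x\downarrow},
\end{equation}
which we place on an $L\times L$ square lattice with periodic boundaries,
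$L\ge3$. Here $n_x=n_{x\uparrow}+n_{x\downarrow}$ and $U\ge0$. The
nearest-neighbor amplitudes may be any complex numbers with
$|t_{xy}|\le t$. In the gaussian model the $W_x$ are independent normal
variables of mean zero and variance $W^2$. An overbar denotes their
average, and $\Pr$ a probability over the disorder.

Following Kohn \cite{kohn}, we probe the ground state by threading a flux
$\theta$ through the torus. Let $E(\theta)$ be the lowest eigenvalue on
Fock space, and define the stiffness
\begin{equation}\label{D}
D=\sup_{\theta_0,\ \theta\ne0}
\frac{E(\theta_0+\theta)+E(\theta_0-\theta)-2E(\theta_0)}{\theta^2}.
\end{equation}
Then $E''\le D$ wherever the curvature exists. Taking $\theta_0$ at a
minimum also gives $\max E-\min E\le\pi^2D$. So $D$ controls both Kohn's
Drude weight and the response to a finite twist, which measures the
superfluid stiffness \cite{swz}.

Yi, Zhang and Canright \cite{yzc} studied the gaussian model with an
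approximate real space renormalization group (RG). They found that $t/W$
always flows to zero, and that at half filling a gapless insulator gives
way to an incompressible one at a critical $U$. Later Monte Carlo work
reported metallic behavior at moderate disorder \cite{dst,cbv}. On the
rigorous side, localization at $U=0$ has long been known for large $W$
\cite{fs}, and a recent preprint treats every disorder strength in two
dimensions for a uniform distribution \cite{oai}. The results we know for
interacting fermions at positive density concern Hartree-Fock theory
\cite{hf} or quasiperiodic chains \cite{mastro}.

Two earlier works are closest to ours. Grover \cite{grover} has proved that
the half-filled model without site disorder has a charge gap at large
$U/t$, and that its energy is exponentially insensitive to flux. His
argument needs a local charge gap on every site, which fails at a positive
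density of sites in the gaussian model. Paramekanti, Trivedi and Randeria
\cite{ptr}, extending Leggett \cite{leggett}, bounded the stiffness of any
disordered system by the conductance of a resistor network. Their
conductances are the bond kinetic energies, which appear already at second
order in $t$, and they note that the bound misses the insulator.

We obtain a network whose conductances decay exponentially with the
distance between rare resonant sites. To our knowledge this gives the first
bound beyond all orders in $t/W$ for the gapless interacting model in two
dimensions. Several ingredients are borrowed. Fixing some world lines and
resumming all the others, in Lemmas~\ref{cost} and \ref{select}, is
Grover's device, and has a precursor for bosons in Ref.~\cite{alssy}.
Comparing a minimum-weight pairing with the true history is an idea from
quantum error correction \cite{qec}. The network is of Miller-Abrahams type
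and is estimated by percolation \cite{ma}. The new step is a trial state
whose phase is the polarization of a shortest flow of charge, together with
a proof that this flow is sparse despite the fermion signs. It makes
Kohn's picture of a disconnected wave function quantitative.

It may seem that such a bound should require some knowledge of the spins on
the singly occupied sites, which can order or remain gapless. It does not,
because they are never treated perturbatively. They enter only through the
definition of the ground state energy as a minimum.

Section~II develops the method. Section~III states and proves the theorems,
and Section~IV discusses what they leave open.

\section{Method}

The argument has five steps: ($i$) Sort the sites into rigid and resonant
ones. ($ii$) Expand the ground state in histories, and bound the clusters
of charge defects on rigid sites. ($iii$) Assign to each configuration the
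shortest flow that produces its defects, and show that this flow is sparse.
($iv$) Find how the flow changes when one electron moves. ($v$) Use the
flow to build a trial state in the presence of flux.

Throughout this section the potential is fixed and arbitrary, and $\psi$ is
any normalized ground state, with energy $E_0$. A {\it configuration} $n$
lists the occupations $n_x\in\{0,1,2\}$ and ignores spin. For a set
$\mathcal A$ of configurations, $\Pi_{\mathcal A}$ is the corresponding
projector and $P(\mathcal A)=\|\Pi_{\mathcal A}\psi\|^2$. The hopping term
on one bond has norm at most $2t$. Distances are $\ell^1$ distances, and
$C$, $c$ are positive absolute constants. We also fix a large absolute
constant $A$. The value $A=10^{19}$ suffices, and we have not tried to
reduce it. We take the steps in turn.

\medskip
($i$). Put $v_x=W_x-\mu$. The on-site energy is $h_x(n)=v_xn+Un(n-1)/2$.
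Let $q_x$ minimize it. The gap to the next occupation number is
\begin{equation}
\Gamma_x=\min(|v_x|,|v_x+U|).
\end{equation}
Call $x$ {\it soft} if $\Gamma_x<At$. Call it {\it resonant} if it is soft
and has a neighbor $y$ with $\Gamma_x\Gamma_y<(At)^2$. Let $R$ be the set
of resonant sites, and call all other sites {\it rigid}. A rigid site has
$\Gamma_x>0$. If a rigid site $x$ is soft, each neighbor $y$ satisfies
\begin{equation}\label{pair}
\Gamma_x\Gamma_y\ge(At)^2,
\end{equation}
so $y$ is not soft and is therefore rigid. A {\it defect} is a rigid site
with $n_x\ne q_x$.

\begin{lemma}\label{cost}
Let $H_S$ be $H$ with all hopping terms touching a set $S$ of sites
removed. Then $H_S\ge E_0$. On the subspace where $n_x\ne q_x$ for every
$x\in S$, we have $H_S\ge E_0+\sum_{x\in S}\Gamma_x$.
\end{lemma}

\begin{proof}
$H_S$ is the sum of $\sum_{x\in S}h_x(n_x)$ and an operator on the other
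sites. It has a ground state with $n_x=q_x$ on $S$. The removed terms have
zero expectation in that state, so its energy is at least $E_0$. Changing
$n_x$ on $S$ adds at least $\Gamma_x$ per site.
\end{proof}

\medskip
($ii$). Write $\psi=e^{-\beta(H-E_0)}\psi$, expand in the hopping, and
insert projectors on configurations. At fixed $L$ and $\beta$ this Dyson
series converges absolutely. It expresses $\psi$ as a sum over
{\it histories} $n(\tau)$, $0\le\tau\le\beta$, where $n(0)$ is the final
configuration and $\tau$ runs into the past. Such sums always include
integration over the jump times. Each jump carries a {\it label}: its bond,
its direction, and the two occupations before the hop. There are 8 labels
per bond, and each corresponds to an operator of norm at most $2t$.

A {\it piece} is a maximal time interval on which one rigid site has a
fixed occupation other than $q_x$. Each end of a piece lies at a jump, at
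$\tau=0$, or at $\tau=\beta$. A jump changes the occupation of both its
sites, so it is the end of at least one piece on each of its rigid sites.
A {\it cluster} is a maximal set of pieces connected through jumps,
together with those jumps. Its {\it roots} are the sites at which it has a
piece reaching $\tau=0$. A {\it family} $\gamma$ is a set of clusters with
roots that occur together in some history. It is {\it closed} if none of
its pieces reaches $\beta$. If $\gamma$ has $k$ jumps, its weight is
\begin{equation}
w(\gamma)=(2t)^k\exp\Big(-\sum_{\rm pieces}\Gamma_x\ell\Big),
\end{equation}
where $x$ and $\ell$ are the site and duration of the piece.

\begin{lemma}\label{select}
Suppose a rule selects a family $\gamma(\omega)$ of clusters from each
history $\omega$ with $n(0)\in\mathcal A$. Suppose that for each $\gamma$,
among the histories containing the clusters of $\gamma$, whether
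$\gamma(\omega)=\gamma$ depends only on $n(0)$. Then
$\|\Pi_{\mathcal A}\psi\|\le\sum w(\gamma)$, summed over the families that
are ever selected.
\end{lemma}

\begin{proof}
Group the histories by $\gamma(\omega)$. A history contains the clusters of
$\gamma$ exactly when it makes the labelled jumps of $\gamma$, has the
prescribed occupations on its pieces, and makes no other jump at a site
during a piece of $\gamma$ at that site. Between consecutive jumps of
$\gamma$, the set $S$ of sites carrying its pieces is constant. Summing all
other jumps in such an interval, of length $s$, gives $e^{-s(H_S-E_0)}$
restricted to the prescribed occupations on $S$. By Lemma~\ref{cost} its
norm is at most $\exp(-s\sum_{x\in S}\Gamma_x)$. Each jump of $\gamma$
contributes at most $2t$, and the condition on $n(0)$ is a projector. The
group therefore contributes a vector of norm at most $w(\gamma)$.
\end{proof}

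\begin{lemma}\label{count}
The closed families with $k$ jumps and all roots in a given set $V$ have
total weight at most $2^{|V|}(512/A)^k$. The total weight of all families
that are not closed tends to zero as $\beta\to\infty$.
\end{lemma}

\begin{proof}
View a family as a connected graph whose edges are the pieces. Its vertices
are the jumps and one further vertex $o$, which stands for all ends at
$\tau=0$ or $\beta$. Grow a spanning tree from $o$, each time adding a
piece that leads to a new jump. Use a piece on a soft site only if no other
is available. Let $x(J)$ be the site of the piece by which the jump $J$ is
reached.

Suppose $x(J)$ is soft, and let $y$ be the other site of $J$. Then $y$ is
rigid and not soft, so $J$ is the end of a piece on $y$. The other end of
that piece is not yet in the tree, for otherwise the piece would have been
preferred. Add it next. In this way each soft $x(J)$ is paired with its own
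neighbor $y$, and (\ref{pair}) gives
\begin{equation}\label{prod}
\prod_J\Gamma_{x(J)}\ge(At)^k .
\end{equation}

We now count trees for closed families. A tree piece can leave $o$ through
one of $|V|$ slots. A jump has four slots (two sites, two time directions),
of which three are left after it is reached. In depth-first order, record
for each of these $|V|+3k$ slots whether a tree piece leaves through it. If
one does, record the label of the jump it reaches, for which there are at
most 32 choices. There are thus at most $2^{|V|+3k}32^k$ labelled trees.

A labelled tree and the durations of its $k$ pieces determine all jumps,
and hence the family. The change of variables from jump times to durations
has unit Jacobian. Drop the exponential factors of the other pieces and
integrate. By (\ref{prod}) each tree contributes at most $(2/A)^k$, which
proves the first claim.

A family that is not closed contains a chain of pieces from $0$ to $\beta$.
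Half of its exponent therefore gives a factor $e^{-\beta\Gamma_{\min}/2}$,
where $\Gamma_{\min}>0$ is the least gap of a rigid site. Use the other
half as before, with $2L^2$ slots at $o$ and at most $3^{L^2}$ choices for
clusters without jumps. The total weight is at most
$12^{L^2}e^{-\beta\Gamma_{\min}/2}\sum_k(1024/A)^k$.
\end{proof}

\medskip
($iii$). Let $G$ be the graph obtained from the lattice by merging all
resonant sites into one vertex $*$ and deleting the bonds between them. A
{\it flow} $j$ assigns integers to the oriented bonds of $G$, changing sign
with the orientation. It is {\it feasible} for $n$ if its net inflow at
every rigid site $x$ is $n_x-q_x$.

Adding up the hops of a closed family gives a flow $j_\gamma$. Its inflow
is $n_x(0)-q_x$ at each root and zero at every other rigid site. Indeed,
the jumps of $\gamma$ at $x$ fall into runs, one for each maximal interval
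on which $x$ is a defect. Each run starts from $n_x=q_x$, and returns to it
unless it extends to $\tau=0$.

If $R$ is empty, the inflows of $j_\gamma$ sum to zero. Apply
Lemma~\ref{select} to the configurations with $\sum n_x\ne\sum q_x$,
selecting all clusters with roots. No selected family is closed, so
Lemma~\ref{count} gives
\begin{equation}\label{N}
N=\sum_xq_x\quad\hbox{in every ground state, if }R=\emptyset .
\end{equation}
In that case we consider only configurations with this particle number.
Feasible flows then exist in all cases, since $G$ is connected.

Give the bonds lengths $\lambda_b\in[1,2]$ that are linearly independent
over the rationals, and put $\|j\|=\sum_b\lambda_b|j_b|$. Let $j(n)$ be the
feasible flow of least length. It is unique. Two minimizers have the same
$|j_b|$ on each bond, by independence. If they differed, their average
would be a shorter feasible integer flow.

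\begin{lemma}\label{sparse}
For every set $F$ of bonds of $G$,
\[
P\big(j_b(n)\ne0\ \hbox{for all }b\in F\big)\le60^{-3|F|}.
\]
\end{lemma}

\begin{proof}
Let $F$ be nonempty, and write $j=j(n(0))$. Split the support of $j$ into
components, two bonds being adjacent if they share a rigid site. Each
defect lies on exactly one component. Each component contains a defect,
since otherwise it could be deleted from $j$.

Select a family as follows. Start with the components that meet $F$.
Collect the clusters rooted at their defects, then the components through
the roots of these clusters, and continue until nothing is added. For a
history containing the clusters of $\gamma$, the outcome is $\gamma$
exactly when the procedure meets no defect outside the roots of $\gamma$
and collects all of $\gamma$. Given $\gamma$, this depends only on $n(0)$.
Hence Lemma~\ref{select} applies, and after $\beta\to\infty$ only closed
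families count.

Let $\gamma$ be a selected closed family with $k$ jumps, and let
$\tilde\jmath$ be the restriction of $j$ to the collected components. The
defects on those components are exactly the roots of $\gamma$. So
$j-\tilde\jmath+j_\gamma$ is feasible, and minimality gives
$\|\tilde\jmath\|\le\|j_\gamma\|\le2k$. Let $Y$ consist of the support of
$\tilde\jmath$ and the bonds used by $\gamma$. Then $m=|Y|\le3k$. Also
$Y\supset F$, every connected part of $Y$ meets $F$, and the roots are
among the at most $2m$ endpoints of $Y$.

There are at most $18^m$ such sets $Y$ of size $m$. To see this, open bonds
independently with probability $1/7$. Each bond touches six others, so $Y$
is the union of the open clusters meeting $F$ with probability at least
$7^{-m}(6/7)^{6m}\ge18^{-m}$. These events are disjoint.
Lemma~\ref{count} now bounds the square root of the required probability by
\[
\sum_{m\ge|F|}18^m4^m\sum_{k\ge m/3}(512/A)^k
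\le2\sum_{m\ge|F|}(576A^{-1/3})^m\le(2304A^{-1/3})^{|F|}.
\]
For our $A$, $(2304A^{-1/3})^2\le60^{-3}$.
\end{proof}

Unlike the sum over histories, $P$ is a true probability. From here on we
may use ordinary union bounds.

\medskip
($iv$). Let $n'$ be obtained from $n$ by moving one electron from $y$ to
$x$. If both sites are resonant, then $j(n')=j(n)$. Otherwise we have the
following.

\begin{lemma}\label{path}
$j(n')-j(n)$ is the unit flow along a self-avoiding path $\mathcal P$ from
$y$ to $x$ in $G$. If $x$ and $y$ are neighbors and $\mathcal P$ has $m$
bonds, at least $(m-2)/3$ of them lie in the support of $j(n)$.
\end{lemma}

\begin{proof}
Write $j=j(n)$ and $j'=j(n')$. The flow $j'-j$ has a unit source at $y$ and
a unit sink at $x$. Decompose it as $\mathcal P+z$, where $\mathcal P$ is a
self-avoiding path, $z$ is a sum of cycles, and the two never have opposite
signs on a bond. Convexity of the absolute value on each bond gives
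\[
\|j+z\|+\|j+\mathcal P\|\le\|j\|+\|j'\|.
\]
The flows on the left are feasible for $n$ and $n'$ respectively. Both are
therefore minimizers, and uniqueness forces $z=0$.

For neighbors, adding the bond $y\to x$ to $j$ gives a flow feasible for
$n'$, so $\|j'\|-\|j\|\le2$. If $f$ bonds of $\mathcal P$ lie in the
support of $j$, then $\|j'\|-\|j\|\ge(m-f)-2f$. Hence $f\ge(m-2)/3$.
\end{proof}

\medskip
($v$). A {\it profile} is a real function $\phi$ on $\mathbb Z^2$ with
$\phi(x+Le_1)=\phi(x)+1$ and $\phi(x+Le_2)=\phi(x)$. For an oriented bond
$b=(y\to x)$ put $a_b=\phi(x)-\phi(y)$. The Hamiltonian $H(\theta)$ with
flux is obtained by multiplying the hop along $b$ by $e^{i\theta a_b}$. All
profiles give gauge-equivalent Hamiltonians. As trial states for
$H(\pm\theta)$ we take
\begin{equation}\label{trial}
\psi_\pm=e^{\pm i\theta\Phi}\psi,\qquad\Phi(n)=\sum_ba_b\,j_b(n),
\end{equation}
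where each bond of $G$ is counted once. These states have the same particle
number as $\psi$.

In $e^{\mp i\theta\Phi}H(\pm\theta)e^{\pm i\theta\Phi}$, a hop $n\to n'$
along $b$ carries the extra phase $\pm\theta\Delta_b(n)$, where
\[
\Delta_b(n)=a_b-\Phi(n')+\Phi(n).
\]
The reverse hop has the opposite $\Delta$. Using $|2\cos s-2|\le s^2$, and
then $2\sqrt{P(n)P(n')}\le P(n)+P(n')$, we obtain
\begin{align}
E(\theta)+E(-\theta)-2E(0)
&\le2t\theta^2\sum_{b,n}\Delta_b(n)^2\sqrt{P(n)P(n')}\nonumber\\
&\le2t\theta^2\sum_{b,n}\Delta_b(n)^2P(n).\label{var}
\end{align}
Here the sums run over oriented lattice bonds and the configurations that
allow the hop.

If $\mathcal P=b$, then $\Delta_b(n)=0$. Otherwise $b$ and the reverse of
$\mathcal P$ form a cycle in $G$. On the lattice this is an oriented walk
$\mathcal C$ with $M=m+1$ distinct bonds. It is closed if the cycle avoids
$*$, and otherwise it runs from a resonant site to a resonant site. For a
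bond with two resonant ends take $\mathcal C=b$. In all cases $\Delta_b(n)$
is the increment $\phi(\mathcal C)$ of $\phi$ along the walk lifted to
$\mathbb Z^2$.

A given $\mathcal C$ arises from at most $M$ bonds $b$. By
Lemma~\ref{path}, it arises only if at least $(M-3)/3$ of its bonds carry
the flow $j(n)$. By Lemma~\ref{sparse} this has probability at most
$2^M60^{-(M-3)}$. Thus (\ref{var}) becomes
\begin{equation}\label{walks}
E(\theta)+E(-\theta)-2E(0)\le
Ct\theta^2\sum_{\mathcal C}M\,30^{-M}\phi(\mathcal C)^2 .
\end{equation}

\section{Results}

We begin with an arbitrary potential. Extend $R$ periodically to a set
$\tilde R\subset\mathbb Z^2$, and join each pair of its points by a
conductance $e^{-|u-u'|}$. The conductance of this network per period is
\begin{equation}\label{g}
g(R)=\inf_\phi\ \frac12\sum_{u\in R}\ \sum_{u'\in\tilde R}
e^{-|u-u'|}\,[\phi(u)-\phi(u')]^2,
\end{equation}
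where the infimum is over profiles and $u$ ranges over one period. The
profile $x_1/L$ shows that $g(R)\le C$.

\begin{theorem}\label{network}
For every potential, every $\mu$ and every $U\ge0$,
\begin{equation}\label{main}
D\le Ct\,[\,g(R)+e^{-L}\,].
\end{equation}
Moreover, in every ground state
$|\langle c^\dagger_{x\sigma}c_{y\sigma}\rangle|\le Ce^{-d(x,y)}$, where
$d(x,y)$ is the smaller of $|x-y|$ and
${\rm dist}(x,R)+{\rm dist}(y,R)$.
\end{theorem}

\begin{proof}
A background flux $\theta_0$ can be absorbed into the $t_{xy}$ without
changing $R$, so it suffices to estimate (\ref{walks}). At most $4^M$ walks
of length $M$ start at a given site, and $4/30<e^{-2}$. The walks from $u$
to $u'\in\tilde R$ contribute at most
\[
[\phi(u)-\phi(u')]^2\sum_{M\ge|u-u'|}Me^{-2M}
\le Ce^{-|u-u'|}[\phi(u)-\phi(u')]^2 .
\]
For a closed walk, $\phi(\mathcal C)$ is a winding number. It vanishes if
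$M<L$ and is at most $M/L$ in modulus. Closed walks therefore contribute at
most $L^2\sum_{M\ge L}M(M/L)^2e^{-2M}\le Ce^{-L}$. Optimizing over $\phi$
gives (\ref{main}).

For the second claim, note that $d=d(x,y)$ is the distance in $G$, and
assume $d\ge1$. Let $\mathcal A$ be the set of $n$ for which some
self-avoiding path from $y$ to $x$ in $G$ has at least half its bonds in
the support of $j(n)$. Each bond of the path in Lemma~\ref{path} carries
$j(n)$ or $j(n')$, so $n$ or $n'$ lies in $\mathcal A$. Hence the
correlation is at most $2\sqrt{P(\mathcal A)}$ in modulus. Splitting a path
at $*$ shows that there are at most $(m+2)4^m$ paths of length $m$. By
Lemma~\ref{sparse},
\[
P(\mathcal A)\le\sum_{m\ge d}(m+2)\,8^m60^{-3m/2}\le Ce^{-2d}.\qedhere
\]
\end{proof}

As a check, take the clean model at half filling and large $U$. Then $R$ is
empty and $D\le Cte^{-L}$, which is the flux insensitivity of
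Ref.~\cite{grover} with a poorer threshold. The new content of
Theorem~\ref{network} is the case where $R$ has positive density, to which
we now turn.

\begin{theorem}\label{gauss}
Let the $W_x$ be independent and identically distributed. Let $p>0$ be an
upper bound on $\Pr(x\in R)$, and put $r=(24p)^{-1/2}$. Then
\begin{equation}\label{mean}
\overline D\le Ct\,e^{-r/4}\qquad\hbox{for all }L\ge r^2 .
\end{equation}
In the gaussian model with $W\ge2t$ one may take, for all $U\ge0$ and all
$\mu$,
\begin{equation}\label{rW}
r=\frac{W/t}{40A\sqrt{\ln(W/t)}} .
\end{equation}
At $\mu=U/2$ with $U\ge2At$ one may take, for all $W>0$,
\begin{equation}\label{rU}
r=\Big(\frac{W}{48At}\Big)^{1/2}\exp\frac{(U-2At)^2}{16W^2}.
\end{equation}
\end{theorem}

\begin{proof}
Since $D\le Ct$ always, we may assume $r\ge6$. Link two points of
$\tilde R$ if their distance is at most $r$, and call the connected sets
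islands. Let $\rho_u$ be the greatest distance from $u$ to a point of its
island, with $\rho_u=0$ for rigid $u$.

If $\rho_u>2kr$, there is a shortest chain of links
$u=u_0,u_1,\dots,u_{2k}$. The points $u_2,u_4,\dots,u_{2k}$ are pairwise
more than $r$ apart, and each is within $2r$ of the preceding even point.
If $2kr\le L-3$, they are also at distance at least 3 on the torus. The
events that they are resonant are then independent. Each step offers at
most $12r^2$ choices, so
\[
\Pr(\rho_u>2kr)\le(12r^2p)^k=2^{-k},\qquad
k\le K=\lfloor(L-3)/2r\rfloor .
\]

Let $B$ be the event that $\rho_u>2Kr$ for some $u$. Then
$\Pr(B)\le4L^22^{-L/2r}$, and on $B$ we use $g\le C$. Outside $B$ all
islands are finite. On each island set $\phi$ equal to its least first
coordinate divided by $L$, and elsewhere put $\phi=x_1/L$. This is a
profile. Only pairs with $|u-u'|>r$ contribute to (\ref{g}), and for them
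\[
[\phi(u)-\phi(u')]^2\le3\,(|u-u'|^2+\rho_u^2+\rho_{u'}^2)/L^2 .
\]
The mean of $\rho_u^2$ outside $B$ is at most $Cr^2$. Therefore
\[
\overline g\le C\sum_{|z|>r}e^{-|z|}(|z|^2+r^2)+CL^22^{-L/2r}.
\]
For $L\ge r^2$ both terms, and also $e^{-L}$, are at most $Ce^{-r/4}$. This
proves (\ref{mean}).

In the gaussian model, $\Gamma_x<s$ confines $W_x$ to two intervals of
length $2s$, so $\Pr(\Gamma_x<s)\le2s/W$. Thus $2\Gamma_x/W$ stochastically
dominates a uniform variable on $[0,1]$. The product of two independent
such variables is below $\eta\le1$ with probability $\eta(1-\ln\eta)$.
Taking $\eta=(2At/W)^2$ and summing over the four neighbors gives
\[
\Pr(x\in R)\le64A^2(t/W)^2\ln(W/t).
\]
This is trivially true when $\eta>1$, and it yields (\ref{rW}). At
$\mu=U/2$ the two intervals for $s=At$ are centered at $\pm U/2$. Hence
$\Pr(\Gamma_x<At)\le(2At/W)\exp[-(U-2At)^2/8W^2]$, which yields
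(\ref{rU}).
\end{proof}

The proof of Theorem~\ref{network} applies unchanged to a ring of $L$
sites, and there it gives more. If $W\ge20At$, a site is soft with
probability at most $1/10$. Divide the ring into blocks of
$\lceil5\ln L\rceil$ sites. For large $L$ some block has no soft site,
except with probability at most $\exp(-L^{0.4})$. Putting the whole rise of
$\phi$ inside that block gives $g\le CL^{-5}$, and so
$\overline D\le CtL^{-5}$. The Drude weight of the chain, which is
proportional to $LE''$, is thus bounded above by a quantity that tends to
zero, for every $U$ and $\mu$.

Next we consider the compressibility. Let $\bar n(\mu)$ be the mean ground
state density.

\begin{theorem}\label{density}
Let the $W_x$ be independent and identically distributed. For all $U\ge0$,
$L\ge3$, $\mu$ and $\delta>0$, with $v_*=\max(\delta,1024t^2/\delta)$,
\begin{align}
\bar n(\mu+\delta)-\bar n(\mu-\delta)
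&\ge\tfrac14\Pr(|v_x|\le\delta/2)\,[\Pr(v_x\ge v_*)]^4,\label{low}\\
|\bar n(\mu)-1|&\le2\Pr\big(v_x\notin[-U+2At,\,-2At]\big).\label{up}
\end{align}
\end{theorem}

\begin{proof}
In this proof $E(\mu)$ is the ground state energy as a function of $\mu$,
and $E_Z(\mu)$ is that of $H_Z$ for a fixed set $Z$. Lemma~\ref{cost} gives
$E\le E_Z$. The variational principle gives, for $s>0$,
\begin{equation}\label{slope}
E(\mu-s)-E(\mu)\le sN(\mu)\le E(\mu)-E(\mu+s).
\end{equation}

For (\ref{low}), let $Z$ be the set of sites with $|v_x|\le\delta/2$ whose
four neighbors all have $v_y\ge v_*$. For such a neighbor, let $\Pi$
project on $n_y\ne0$. We have
$(H_{\{y\}}-E_0)\Pi\psi=-\Pi(H-H_{\{y\}})\psi$, so Lemma~\ref{cost} gives
$\|\Pi\psi\|\le8t/v_*$. A hopping term at $y$ has no matrix elements within
$n_y=0$. Its expectation is therefore at most
$4t\|\Pi\psi\|\le32t^2/v_*$ in modulus. Using $\psi$ as a trial state for
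$H_Z$, we find
\[
E_Z(\mu)\le E(\mu)+128t^2|Z|/v_*\le E(\mu)+\delta|Z|/8 .
\]
Now $E_Z$ is a concave function of $\mu$ plus the energies of the isolated
sites of $Z$. Each of the latter is concave, and its slope drops by at
least one at a point within $\delta/2$ of $\mu$. Hence
$2E_Z(\mu)-E_Z(\mu+\delta)-E_Z(\mu-\delta)\ge\delta|Z|/2$. The same second
difference of $E$ is then at least $\delta|Z|/4$. By (\ref{slope}) it is at
most $\delta[N(\mu+\delta)-N(\mu-\delta)]$. Averaging gives (\ref{low}).

For (\ref{up}) we may assume that the stated interval is nonempty. Let $Z$
be the set of sites with $v_x$ outside it. Then
$E\le E_Z\le E+8t|Z|$. For chemical potentials within $At$ of $\mu$, every
site outside $Z$ has $q_x=1$ and is not soft. Apply (\ref{N}) to $H_Z$,
with the potentials on the isolated sites moved into the interval. It shows
that the sites outside $Z$ hold exactly $L^2-|Z|$ electrons throughout this
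range. Each site of $Z$ holds at most two. Equation (\ref{slope}) with
$s=At$ now gives $|N-L^2|\le|Z|+8|Z|/A\le2|Z|$.
\end{proof}

For gaussian disorder the right side of (\ref{low}) is positive and
independent of $L$ and $U$. The density therefore increases across every
interval of $\mu$, and there is no incompressible phase at any filling.
The mechanism is the rare region effect familiar for bosons \cite{fwgf};
the theorem proves it for (\ref{H}) with an explicit bound. On the other
hand, (\ref{up}) gives
\[
|\bar n-1|\le2\exp\big[-(U/2-|\mu-U/2|-2At)^2/2W^2\big]
\]
whenever the expression in parentheses is positive. At large $U$ this looks
like a plateau whose width grows with unit slope in $U$, as was seen in
Ref.~\cite{yzc}. For bounded disorder, $|W_x|\le W_0$, the plateau is exact
on $W_0+2At\le\mu\le U-W_0-2At$. There $R$ is empty and $D\le Cte^{-L}$.
This last case is a direct extension of Ref.~\cite{grover}.

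\section{Summary and Discussion}

We have bounded the stiffness of the two-dimensional Anderson-Hubbard model
by the conductance of a classical network on its resonant sites. For
gaussian disorder the mean stiffness is smaller than any power of $t/W$, at
every filling and uniformly in $U$. Any superconducting state at strong
disorder must have a superfluid stiffness at least this small. Arbitrary
phases of the $t_{xy}$ are allowed, so the result also covers the
frustrated hopping generated by the RG of Ref.~\cite{yzc}.

The theorems support one part of that RG picture and correct another. The
ratio of the flux sensitivity to the level spacing $W/L^2$ is the usual
scaling measure of conductance. By (\ref{mean}) it obeys
$\overline DL^2/W\le C(t/W)e^{-r/8}$ for all sizes
$r^2\le L\le e^{r/16}$. This is a controlled form of the flow towards
$t/W=0$. The incompressible phase, however, does not exist in the gaussian
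model. What grows with $U/W$ at half filling is the spacing of the resonant
sites, and with it the bound on the stiffness falls doubly exponentially.
Theorem~\ref{density} does not exclude a magnetic transition.

We have fallen short of proving that the two-dimensional system is always
insulating. The bound (\ref{mean}) does not tend to zero as $L\to\infty$ at
fixed parameters, so it does not exclude conduction on scales exponentially
large in $r$. The constant $A$ is also very large. The stiffness bounds are
therefore asymptotic, and say nothing about the moderate disorder at which
a metal has been reported \cite{dst,cbv}.

Our network treats every resonant site as a perfect contact, and ignores
the energy needed to charge an island. A proof that $D\to0$ exponentially
would presumably have to show that these charging energies are rarely
small, and then repeat the construction on larger scales. The difficulty is
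that they depend on the surrounding spins, which may couple distant
islands. Controlling that dependence seems to us the main remaining step.

\end{document}
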